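# A short proof that massive systems carry covariant representations of the causal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castrigiano proved that the Poincaré representation with any definite spin and any Borel set of masses of positive Lebesgue measure carries a covariant representation of the causal logic of Minkowski space. We give a short, self-contained proof with an explicit formula. Apart from Haar measure and Fubini's theorem, it uses only the connectedness of $\mathbb R$ and Plancherel's theorem on $\mathbb R^4$. As a by-product, the known result for a scalar particle of definite mass extends to every spin.

## 1. The theorem

### Definitions

Write $x=(x_0,\mathbf x)\in\mathbb R^4$ and $x\cdot y=x_0y_0-\mathbf x\mathbf y$. Put
$$e=(1,0,0,0),\qquad V=\{p:p_0>|\mathbf p|\},\qquad m(p)=\sqrt{p\cdot p}\quad(p\in V).$$
The group $L=SL(2,\mathbb C)$ acts on $\mathbb R^4$ by proper orthochronous Lorentz transformations. The group $G=\mathbb R^4\rtimes L$ acts by $(a,A)x=a+Ax$.

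Write $x\perp y$ if $x\ne y$ and $(x-y)\cdot(x-y)\le0$. For $S\subset\mathbb R^4$ let $S^\perp=\{x:x\perp y\text{ for all }y\in S\}$. The **causal logic** [3] is
$$\mathcal C=\{N\subset\mathbb R^4: N\text{ is Borel and }N=N^{\perp\perp}\}.$$
Two members $N,N'$ are orthogonal if $N'\subset N^\perp$. The join of a sequence is $\bigvee_nN_n=(\bigcup_nN_n)^{\perp\perp}$.

A **representation of the causal logic** (RCL) assigns to each $N\in\mathcal C$ a bounded operator $F(N)\ge0$ on a Hilbert space, such that $F(\emptyset)=0$ and
$$\sum_nF(N_n)=I\quad\text{(strongly)}$$
for every sequence of mutually orthogonal $N_n\in\mathcal C$ with $\bigvee_nN_n=\mathbb R^4$. It is **covariant** under a unitary representation $W$ of $G$ if
$$F(gN)=W(g)F(N)W(g)^{-1}\qquad(g\in G,\ N\in\mathcal C).$$

For $p\in V$ let $Q(p)\in L$ be the positive matrix with $Q(p)e=p/m(p)$. Fix $j\in\frac12\mathbb N_0$, let $D^{(j)}$ be the spin $j$ representation of $SU(2)$, and put
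$$D(p,A)=D^{(j)}\big(Q(p)^{-1}AQ(A^{-1}p)\big).$$
This is a unitary matrix depending continuously on $(p,A)$. Wigner's irreducible representation of mass $m>0$ and spin $j$ acts on $L^2(\mathbb R^3;\mathbb C^{2j+1})$ by
$$\big(W^{mj}(a,A)\varphi\big)(p)=\sqrt{(A^{-1}p)_0/p_0}\;\mathrm e^{ia\cdot p}D(p,A)\,\varphi(A^{-1}p),$$
where $\mathbf p$ is identified with $p=(\sqrt{m^2+|\mathbf p|^2},\mathbf p)$.

**Theorem 1** (Castrigiano [1, Theorem (27)]). *Let $M\subset(0,\infty)$ be a Borel set of positive Lebesgue measure and let $j\in\frac12\mathbb N_0$. Then there is an RCL covariant under*
$$W^{Mj}=\int_M^\oplus W^{mj}\,dm .$$

### Previous work

To my knowledge, the only earlier proof of Theorem 1 is that of [1]. Following an idea of Doplicher, Regge and Singer [2], it assigns to a region the set of timelike lines meeting it. It then compresses the corresponding projection on an $L^2$ space over all timelike lines. The work has two parts.

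The geometric part uses Zorn's lemma, the theorem of Cegła and Jadczyk on maximal achronal sets [3], the equality of the completion and the determinacy set of an achronal set, the equivalence of RCLs with achronal localizations, and the measurable projection theorem.

The analytic part finds $W^{Mj}$ inside a representation induced from $\mathbb R\times SU(2)$. It isolates the positive-energy part with nonnegative squared mass and fibres it over the mass by a nonlinear change of variables. It then proves identities for Wigner rotations and Radon–Nikodym factors, and decomposes the fibres by the Peter–Weyl and Clebsch–Gordan theorems. An unbounded $M$ must be cut into bounded pieces.

Later, Castrigiano, De Rosa and Moretti constructed covariant RCLs for a definite mass and spin $0$ [4] or $\frac12$ [5]. They use conserved currents, decay estimates and a divergence theorem for almost Lipschitz boundaries. Those results concern these two spins only.

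### What is new

We keep the ideas of using timelike lines and of compressing projections, and replace both parts of the proof.

* **Geometry.** A connectedness argument works directly on $\mathcal C$ (Lemma 2). It needs neither achronal sets nor descriptive set theory.
* **Analysis.** We work on the group $G$ instead of the space of lines. One Fourier integral then embeds $W^{Mj}$ into a multiple of the regular representation, for all $M$ and $j$ at once (Lemma 3). No representation has to be decomposed.

Sections 2–4 contain the whole proof and use no result of [1–5]. Section 5 is a separate addition on definite mass.

The ingredients have antecedents. The elementary facts (1) and (2) below, and the reading of $N$ as the proposition "the particle passes through $N$", can be found in Casini [6]. Covariant positive operator measures on spacetime and on $G$ were studied by Toller [7] and Mazzucchi [8]. The map in Lemma 3 is a generalized wavelet transform, with (5) as its admissibility condition; compare [9].

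## 2. Timelike lines

Write $x\ll y$ if $y-x\in V$. This relation is transitive. For any $S\subset\mathbb R^4$ the sets $S^\pm=S\pm V$ are open, and the definition of $\perp$ says that
$$S^\perp=\mathbb R^4\setminus(S\cup S^+\cup S^-).\tag{1}$$
In particular $S^\perp$ is Borel when $S$ is, so the joins above belong to $\mathcal C$. We also have
$$N^+\cap N^-\subset N\qquad(N\in\mathcal C).\tag{2}$$
Indeed, let $y\ll x\ll z$ with $y,z\in N$. A point $w$ that is not orthogonal to $x$ satisfies $y\ll w$ or $w\ll z$, so $w\notin N^\perp$. Hence $x\in N^{\perp\perp}=N$.

Each $g=(a,A)\in G$ defines a timelike line $\ell_g(t)=g(te)=a+tAe$. For $N\in\mathcal C$ put
$$X_N=\{g\in G:\ell_g\text{ meets }N\}.$$
Clearly $X_\emptyset=\emptyset$ and $X_{hN}=hX_N$ for $h\in G$.

**Lemma 2.**

(a) *Each $X_N$ is a Borel subset of $G$.*

(b) *If $N_n\in\mathcal C$ are mutually orthogonal and $\bigvee_nN_n=\mathbb R^4$, then $G$ is the disjoint union of the $X_{N_n}$.*

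*Proof.* (a) Let $\alpha(g)=\inf\{t:\ell_g(t)\in N^+\}\in[-\infty,\infty]$. Since $N^+$ is open, every set $\{\alpha<r\}$ is open, so $\alpha$ is Borel.

Suppose $\ell_g(t)\in N$. Then $\alpha(g)\le t$. If $\alpha(g)<t$, there is $s<t$ with $\ell_g(s)\in N^+$, and this point also lies in $N^-$. Together with (2), this gives
$$X_N=\{g:\ell_g\text{ meets }N^+\cap N^-\}\ \cup\ \{g:\alpha(g)\in\mathbb R,\ \ell_g(\alpha(g))\in N\}.$$
The first set is open and the second is Borel.

(b) Two points of a timelike line are never orthogonal, so the $X_{N_n}$ are disjoint.

Let $S=\bigcup_nN_n$. Since $S^{\perp\perp}=\mathbb R^4$ and no point is orthogonal to itself, $S^\perp=\emptyset$. By (1),
$$S\cup S^+\cup S^-=\mathbb R^4,$$
and in particular $S\neq\emptyset$. If $y\ll x\ll z$ with $y,z\in S$, then $y$ and $z$ are not orthogonal, so they lie in the same $N_n$. Thus (2) gives
$$S^+\cap S^-\subset S.$$

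Suppose a line $\ell_g$ misses $S$. Then $\ell_g^{-1}(S^+)$ and $\ell_g^{-1}(S^-)$ are disjoint open sets covering $\mathbb R$. Both are nonempty, because for any $y\in S$ we have $(\ell_g(t)-y)/t\to Ae\in V$ as $t\to\pm\infty$. This contradicts the connectedness of $\mathbb R$. ∎

## 3. An embedding into the regular representation

We first write $W=W^{Mj}$ in terms of four-momentum. The map $p\mapsto(m(p),\mathbf p)$ identifies $V_M=\{p\in V:m(p)\in M\}$ with $M\times\mathbb R^3$, and $d^4p=(m/p_0)\,dm\,d^3\mathbf p$. So the substitution $\psi(p)=\sqrt{p_0/m}\;\varphi(m,\mathbf p)$ is unitary from the direct integral $L^2(M\times\mathbb R^3;\mathbb C^{2j+1})$ onto
$$\mathcal H=L^2(V_M,d^4p;\mathbb C^{2j+1}).$$
On this space
$$\big(W(a,A)\psi\big)(p)=\mathrm e^{ia\cdot p}D(p,A)\,\psi(A^{-1}p).\tag{3}$$
We extend functions in $\mathcal H$ by zero outside $V_M$.

Consider the cone
$$K=\{p\in V:p_0<2m(p)\}.$$
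Since $(A^{-1}e)_0=e\cdot Ae=\frac12\operatorname{tr}AA^*$, the set
$$\Omega=\{A\in L:A^{-1}e\in K\}=\{A\in L:\operatorname{tr}AA^*<4\}\tag{4}$$
is a relatively compact open neighbourhood of the identity. Normalize the left Haar measure $dA$ of $L$ so that $\Omega$ has measure $1$. Because $K$ is a cone, $\{A:A^{-1}p\in K\}=Q(p)\Omega$. Hence
$$\int_L1_K(A^{-1}p)\,dA=1\qquad\text{for every }p\in V.\tag{5}$$

The measure $dg=(2\pi)^{-4}d^4a\,dA$ on $G$ is left invariant, since $(b,B)(a,A)=(b+Ba,BA)$ and Lorentz transformations preserve Lebesgue measure. So $(\lambda(h)f)(g)=f(h^{-1}g)$ defines a unitary representation $\lambda$ on $L^2(G;\mathbb C^{2j+1})$.

**Lemma 3.** *The formula*
$$(J\psi)(g)=\int_K\big(W(g)^{-1}\psi\big)(q)\,d^4q,\qquad\psi\in\mathcal H\cap L^1,$$
*extends to an isometry $J:\mathcal H\to L^2(G;\mathbb C^{2j+1})$ with $JW(h)=\lambda(h)J$ for all $h\in G$.*

*Proof.* The subspace $\mathcal H\cap L^1$ is dense, and it is $W$-invariant by (3). So the integral exists. The identity $W(g)^{-1}W(h)=W(h^{-1}g)^{-1}$ gives
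$$(JW(h)\psi)(g)=(J\psi)(h^{-1}g).$$

By (3), $\big(W(a,A)^{-1}\psi\big)(A^{-1}p)=\mathrm e^{-ia\cdot p}D(p,A)^{-1}\psi(p)$. Substituting $q=A^{-1}p$ therefore yields
$$(J\psi)(a,A)=\int_{V_M}\mathrm e^{-ia\cdot p}\,1_K(A^{-1}p)\,D(p,A)^{-1}\psi(p)\,d^4p .$$
This is a Borel function of $(a,A)$, and for fixed $A$ it is a Fourier transform. Plancherel's theorem, the unitarity of $D(p,A)$, Fubini's theorem and (5) give
$$\int_G|J\psi|^2\,dg=\int_L\int_{V_M}1_K(A^{-1}p)\,|\psi(p)|^2\,d^4p\,dA=\|\psi\|^2 .$$
Both assertions extend to $\mathcal H$ by continuity. ∎

## 4. Proof of Theorem 1

By Lemma 2(a), multiplication by $1_{X_N}$ is an orthogonal projection on $L^2(G;\mathbb C^{2j+1})$. Define
$$F(N)=J^*\,1_{X_N}\,J\qquad(N\in\mathcal C).$$
Then $0\le F(N)\le I$ and $F(\emptyset)=0$.

Let the $N_n$ be mutually orthogonal with join $\mathbb R^4$. By Lemma 2(b), $\sum_n1_{X_{N_n}}=I$ strongly. Hence
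$$\sum_nF(N_n)=J^*J=I .$$
Finally, Lemma 3 and $hX_N=X_{hN}$ give
$$W(h)F(N)W(h)^{-1}=J^*\lambda(h)\,1_{X_N}\,\lambda(h)^{-1}J=J^*\,1_{hX_N}\,J=F(hN).$$
So $F$ is a covariant RCL. ∎

Explicitly, for $\psi\in\mathcal H\cap L^1$,
$$\langle\psi,F(N)\psi\rangle=\int_{\{g\,:\,g(\mathbb Re)\cap N\neq\emptyset\}}\Big|\int_K\big(W(g)^{-1}\psi\big)(q)\,d^4q\Big|^2dg .$$

## 5. A by-product: definite mass and arbitrary spin

The final section of [1] leaves open the case of a definite mass. In Lemma 3, Lebesgue measure on the masses was needed only for the Fourier transform. Omitting that step reduces every spin to spin $0$.

**Proposition 4.** *Let $m>0$. If $W^{m0}$ has a covariant RCL, then so does $W^{mj}$ for every $j\in\frac12\mathbb N_0$.*

*Proof.* Give $H_m=\{p\in V:m(p)=m\}$ the invariant measure $d^3\mathbf p/p_0$. After the substitution $\psi=\sqrt{p_0}\,\varphi$, the representation $W^{mj}$ acts on $L^2(H_m;\mathbb C^{2j+1})$ by formula (3). Let $G$ act unitarily on $L^2(L;\mathbb C^{2j+1})$ by $(U(b,B)f)(A)=f(B^{-1}A)$. Define
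$$Y:L^2(H_m;\mathbb C^{2j+1})\to L^2(H_m\times L;\mathbb C^{2j+1})=L^2(H_m)\otimes L^2(L;\mathbb C^{2j+1})$$
by
$$\begin{aligned}(Y\psi)(p,A)&=1_K(A^{-1}p)\,\big(W^{mj}(0,A)^{-1}\psi\big)(A^{-1}p)\\&=1_K(A^{-1}p)\,D(p,A)^{-1}\psi(p).\end{aligned}$$
The second expression and (5) show that $Y$ is an isometry. The same expression shows that $Y$ intertwines the translations, which act on both spaces as multiplication by $\mathrm e^{ib\cdot p}$. The first expression gives
$$\big(YW^{mj}(0,B)\psi\big)(p,A)=(Y\psi)(B^{-1}p,B^{-1}A).$$
Hence $YW^{mj}(h)=\big(W^{m0}(h)\otimes U(h)\big)Y$ for all $h\in G$.

If $F_0$ is an RCL covariant under $W^{m0}$, then $N\mapsto F_0(N)\otimes I$ is an RCL covariant under $W^{m0}\otimes U$. As in Section 4, its compression $N\mapsto Y^*(F_0(N)\otimes I)Y$ is an RCL covariant under $W^{mj}$. ∎

This argument is a form of Fell's absorption principle. Castrigiano, De Rosa and Moretti [4] proved that *for every $m>0$ the representation $W^{m0}$ has a covariant RCL*. Combining their theorem with Proposition 4 gives the following result, which appears to be new for $j\ge1$.

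**Corollary 5.** *For every $m>0$ and every $j\in\frac12\mathbb N_0$, the irreducible representation $W^{mj}$ has a covariant RCL.*

Unlike Theorem 1, this corollary depends on [4].
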